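\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}

\begin{document}
\title{Infinite Dimensional Source Coding of Gaussian Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the sharp asymptotics of the quantization error of an arbitrary infinite dimensional Gaussian measure on a separable Banach space. For every moment, the error is equivalent to the inverse of the $\varepsilon$-entropy with almost sure fidelity. It is determined by the small ball function up to a factor between $1$ and $\sqrt e$, and both constants are optimal. We also characterize when it is equivalent to Shannon's distortion-rate function, and construct a Gaussian measure for which it is not. No regularity is assumed.
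\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Quantization is the approximation of a probability measure by finitely many points. Its asymptotic theory is well developed in $\R^d$ \cite{GL00}. For laws of stochastic processes, two other quantities have served as guides: the distortion-rate function of Shannon and Kolmogorov \cite{Kol56}, and the probability of small balls. For Gaussian measures on a Hilbert space with regularly varying eigenvalues, Luschgy and Pag\`es \cite{LP04} proved that the quantization error is equivalent to the distortion-rate function; see also \cite{Der03}. Dereich and Scheutzow \cite{DS06} obtained the sharp rate, and its independence of the moment, for fractional Brownian motion. These results rest on a product structure or on self-similarity. For a general norm, the known results compare optimal coding with small balls up to constants, under regularity assumptions \cite{DFMS03,GLP03,Der05}. To our knowledge it has remained open whether Shannon's coding theorem holds for a single sample of an arbitrary Gaussian vector, and even whether these three quantities always have the same order of magnitude. We answer both questions.

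The direct part of our coding theorem uses a Frostman argument in the spirit of Fan and Helfter \cite{FH25}. They showed that the duality between covers, weighted covers and Frostman measures survives in infinite dimension, where the relevant gauges, such as $\exp(-r^{-\alpha})$, are not doubling. The price is a constant factor in the radius, which does not affect the critical exponents they study. In quantization the radius is the very quantity to be computed. We obtain a single-radius analogue of this duality with a factor arbitrarily close to $1$, by smoothing weighted covers and Frostman measures along the Ornstein--Uhlenbeck semigroup.

The principal results carry the letters A to E and are stated in this introduction. Section \ref{sec:cov} relates weighted covers to information. Section \ref{sec:frost} contains the Frostman lemma and the coding theorem. Section \ref{sec:small} deals with small balls and Section \ref{sec:shannon} with the distortion-rate function. Some questions are collected in Section \ref{sec:quest}.

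\subsection{Codebooks and information}

Throughout, $X$ is a centered Gaussian vector with law $\gamma$ in a separable Banach space $E$, and $\gamma$ is not carried by a finite dimensional subspace. Balls $B(x,r)$ are closed, logarithms are natural, and $f\sim g$ means $f/g\to1$. For $0<s<\infty$ the \emph{quantization error} is
\[
e_s(n):=\inf\big\{(\E\, d(X,\Gamma)^s)^{1/s}:\ \Gamma\subset E,\ \#\Gamma\le n\big\}.
\]
Let $I(X;Y)$ denote mutual information. For $0<q\le\infty$ the \emph{distortion-rate function} is
\[
D_q(R):=\inf\big\{(\E\|X-Y\|^q)^{1/q}:\ I(X;Y)\le R\big\},
\]
where $Y$ ranges over $E$-valued random vectors coupled with $X$, and the essential supremum is meant if $q=\infty$. The function $D_\infty$ is a generalized inverse of the \emph{$\varepsilon$-entropy}
\[
H(r):=\inf\{I(X;Y):\ \|X-Y\|\le r\ \text{a.s.}\}.
\]
Namely, $H(r)\le R$ if $r>D_\infty(R)$, and $H(r)\ge R$ if $r<D_\infty(R)$.

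\subsection{A coding theorem for a single sample}

The first result says that about $e^{H(r)}$ balls are necessary to cover any fixed part of the measure, and sufficient to cover almost all of it. The estimates depend neither on the measure nor on the norm.

\begin{theo}[Covering threshold]\label{thmA}
Let $r>0$, $n\ge1$, $0<\rho<1$ and $p=1-\rho^2$. Then
\[
\sup_{\#\Gamma\le n}\P\big(d(X,\Gamma)\le\rho r\big)\le\big(ne^{-H(r)}\big)^{p},\qquad
\inf_{\#\Gamma\le n}\P\big(d(X,\Gamma)> r/\rho\big)\le\big(e^{H(r)}/n\big)^{p}.
\]
\end{theo}

\begin{theo}[Coding theorem]\label{thmB}
For every $0<s<\infty$ we have $e_s(n)\sim D_\infty(\log n)$ as $n\to\infty$.
\end{theo}

In particular the asymptotics does not depend on $s$, in contrast with the finite dimensional theory. It is also insensitive to a change of density and to the way the codebook is built. Following \cite{LP15}, with some added tolerance, call a sequence $(a_n)$ \emph{greedy} if each new point achieves at least half of the largest possible decrease of $g_n:=\E\, d(X,\{a_1,\dots,a_n\})^s$.

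\begin{corollary}\label{cor:greedy}
\textup{(1)} If a probability measure has a density in $L^{t}(\gamma)$ for some $t>1$, its quantization error is equivalent to $e_s(n)$.

\textup{(2)} Every greedy sequence is asymptotically optimal: $g_n\sim e_s(n)^s$.
\end{corollary}

\subsection{Small balls}

The \emph{small ball function} $\varphi(r):=-\log\gamma(B(0,r))$ is a decreasing bijection of $(0,\infty)$. Under regularity assumptions on $\varphi$, the error $e_s(n)$ is known to lie asymptotically between $\varphi^{-1}(\log n)$ and $2\varphi^{-1}(\frac12\log n)$ \cite{DFMS03}. When $\varphi$ grows like a power of $\log(1/r)$, these two bounds are not even comparable.

\begin{theo}[Coding and small balls]\label{thmC}
For every $0<q\le\infty$,
\[
1\le\liminf_{R\to\infty}\frac{D_q(R)}{\varphi^{-1}(R)}\le\limsup_{R\to\infty}\frac{D_q(R)}{\varphi^{-1}(R)}\le\sqrt e .
\]
The same bounds hold for $e_s(n)/\varphi^{-1}(\log n)$. There is a Gaussian measure for which this last ratio has lower limit $1$ and upper limit $\sqrt e$.
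\end{theo}

Consider the Wiener measure on $C[0,1]$ with the uniform norm, for which $\varphi(r)\sim K_0r^{-2}$ with $K_0=\pi^2/8$. By \cite{DS06}, $\sqrt{\log n}\,e_s(n)$ converges to a constant $\kappa\in[\pi/\sqrt8,\pi]$. By \cite[Theorem 6.1 and Remark 6.2]{DL05}, $-r^2\log\gamma(B(X,r))$ converges almost surely to a constant $K\in[2K_0,8K_0]$. We improve both upper bounds.

\begin{corollary}\label{cor:wiener}
We have $\kappa\le\pi\sqrt{e/8}$ and $K\le eK_0$.
\end{corollary}

\subsection{Shannon's distortion-rate function}

The classical distortion-rate function is $D_q$ with $q$ finite, usually $q=2$. It can be recovered from $D_\infty$.

\begin{theo}[Convexification]\label{thmD}
Let $0<q<\infty$. As $R\to\infty$, the function $D_q^q$ is equivalent to the greatest convex minorant of $D_\infty^q$. Consequently $e_s(n)\sim D_q(\log n)$ if and only if $D_\infty^q$ is equivalent to a convex function.
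\end{theo}

The condition holds, for instance, whenever $e_s(n)\sim c(\log n)^{-a}$ with $a,c>0$. It can fail.

\begin{theo}[Failure of Shannon's formula]\label{thmE}
For every $0<q<\infty$ there is a centered Gaussian measure on a separable Banach space such that, for all $0<s<\infty$,
\[
\limsup_{n\to\infty}\frac{e_s(n)}{D_q(\log n)}>1 .
\]
\end{theo}

\section{Weighted covers and information}\label{sec:cov}

This section recalls the classical inequalities that we need and derives three estimates of $H$.

\subsection{Classical inequalities}

We use freely the chain rule, the data processing inequality and the lower semicontinuity of mutual information under weak convergence; see \cite{PW25}. For every probability measure $\nu$, the information $I(X;Y)$ is at most the mean relative entropy of the law of $Y$ given $X$ with respect to $\nu$. The Donsker--Varadhan inequality gives, for $g$ nonnegative or bounded above,
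\begin{equation}\label{DV}
I(X;Y)\ge\E\, g(X,Y)-\E\log\int e^{g(x,Y)}\,d\gamma(x),
\end{equation}
and likewise with $X$ and $Y$ exchanged. If $\xi\sim N(0,I_k/k)$ in Euclidean $\R^k$, Shannon's bound reads
\begin{equation}\label{shannon}
I(\xi;Y)\ge\frac k2\log\frac1{\E|\xi-Y|^2}.
\end{equation}
Equality holds when $Y\sim N(0,(1-a)I_k/k)$ and $\xi-Y\sim N(0,aI_k/k)$ are independent. Choosing between two couplings by an independent coin costs at most the average of their informations. This \emph{time-sharing} shows that $D_q^q$ is convex for $q<\infty$.

For $0<\rho<1$ we always write $p=1-\rho^2$ and
\[
T_\rho f(x):=\E f(\rho x+\sqrt p\,Z),\qquad Z\sim\gamma .
\]
The operator $T_\rho$ is symmetric on $L^2(\gamma)$. We use three Gaussian inequalities.
\begin{itemize}
\item Anderson's inequality \cite{Bog98}: $\gamma(B(y,r))\le\gamma(B(0,r))$.
\item Borell's reverse hypercontractivity \cite{Bor82}: for bounded Borel $f\ge0$,
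\begin{equation}\label{RH}
\E\log T_\rho f(X)\ge\frac1p\log\E f(X)^p .
\end{equation}
\item The B-theorem \cite{CFM04}: the function $t\mapsto\varphi(e^t)$ is convex.
\end{itemize}
The last two are usually stated in $\R^k$. Inequality \eqref{RH} extends to $E$ by applying it to the conditional expectations of $f+\eta$ given finitely many coordinates, and letting $\eta\downarrow0$. The B-theorem extends because $B(0,1)$ is a decreasing intersection of symmetric convex cylinders.

\subsection{The two sides of the duality}

A probability measure $\nu$ on $E$ can be seen as a weighted family of balls of radius $r$, which covers the point $x$ with weight $\nu(B(x,r))$. Weighted covers bound $H$ from above, and measures giving small mass to every ball bound it from below.

\begin{lemma}\label{lem:dual}
Let $r>0$.

\textup{(1) (Weighted covers.)} For every probability measure $\nu$ on $E$ we have $H(r)\le-\E\log\nu(B(X,r))$.

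\textup{(2) (Mass distribution principle.)} If $f\ge0$ is bounded and $\int_{B(y,r)}f\,d\gamma\le\theta$ for all $y$, then $H(r)\ge\E\log f(X)-\log\theta$.
\end{lemma}
\begin{proof}
For (1), given $X=x$, let $Y$ have law $\nu$ conditioned on $B(x,r)$. The relative entropy of this law with respect to $\nu$ is $-\log\nu(B(x,r))$. For (2), apply \eqref{DV} with $g(x,y)=\log(f(x)1_{\|x-y\|\le r})$.
\end{proof}

Taking $f=1$ and using Anderson's inequality, we get $H\ge\varphi$. In particular $D_\infty>0$ everywhere. The next lemma smooths a weighted cover.

\begin{lemma}\label{lem:smooth}
For every probability measure $\nu$ on $E$, every $r>0$ and $0<\rho<1$,
\[
\E\,\nu(B(X,r))^p\le e^{-pH(r/\rho)}.
\]
\end{lemma}
\begin{proof}
Put $f(x)=\nu(B(x,r))$. Let $Y\sim\nu$ and $Z\sim\gamma$ be independent, and let $\nu'$ be the law of $(Y-\sqrt pZ)/\rho$. Then
\[
T_\rho f(x)=\P(\|\rho x+\sqrt pZ-Y\|\le r)=\nu'(B(x,r/\rho)).
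\]
Lemma \ref{lem:dual}(1) and \eqref{RH} give $H(r/\rho)\le-\E\log T_\rho f(X)\le-\frac1p\log\E f(X)^p$.
\end{proof}

\section{Frostman lemma and the coding theorem}\label{sec:frost}

We prove Theorem \ref{thmA}, then a rapid variation property of $H$, and deduce Theorem \ref{thmB}.

\subsection{A Frostman lemma without loss in the radius}

A measure that is hard to cover has a large piece satisfying a Frostman condition at the same radius.

\begin{lemma}\label{lem:frost}
Suppose that any $n$ balls of radius $r$ leave uncovered a set of measure at least $\delta$. Then there is a Borel set $A$ with $\gamma(A)\ge\delta$ and $\gamma(A\cap B(y,r))\le1/n$ for all $y\in E$.
\end{lemma}
\begin{proof}
Start from $A=E$. As long as some ball of radius $r$ meets $A$ in measure greater than $1/n$, remove this ball from $A$. The process stops after fewer than $n$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
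If $\nu$ is uniform on $\Gamma$, then $\nu(B(x,\rho r))\ge1/n$ whenever $d(x,\Gamma)\le\rho r$. The first inequality thus follows from Lemma \ref{lem:smooth}.

Let $\delta$ be the infimum in the second inequality; we may assume $\delta>0$. Let $A$ be given by Lemma \ref{lem:frost} at radius $r/\rho$, and put $f=T_\rho1_A$. By symmetry of $T_\rho$, for every $y$,
\[
\int_{B(y,r)}f\,d\gamma=\int_AT_\rho1_{B(y,r)}\,d\gamma
=\E\,\gamma\Big(A\cap B\Big(\frac{y-\sqrt pZ}{\rho},\frac r\rho\Big)\Big)\le\frac1n .
\]
By \eqref{RH}, $\E\log f(X)\ge\frac1p\log\delta$. The mass distribution principle yields $H(r)\ge\log n+\frac1p\log\delta$, which is the claim.
\end{proof}

A few words on the origin of these arguments. The duality between weighted covers and Frostman measures in metric spaces is due to Howroyd \cite{How95}, and was extended to arbitrary gauges in \cite{FH25} by means of the Hahn--Banach theorem and Vitali's lemma. As we work at one radius at a time, we can replace these two tools by greedy selection, as in \cite{Lov75}. Lemma \ref{lem:dual} is a form of the variational description of rate-distortion functions \cite{Csi74}. The use of reverse hypercontractivity for strong converses is due to Liu, van Handel and Verd\'u \cite{LvHV19}. Here it also gives the direct part of the coding theorem.

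\subsection{Rapid variation}

Theorem \ref{thmA} with $\Gamma=\{0\}$ gives $H(r)\le\varphi(\rho r)/p<\infty$. Hence $D_q(R)\le D_\infty(R)\to0$ as $R\to\infty$. Infinite dimensionality enters through the next lemma.

\begin{lemma}\label{lem:rapid}
Let $0<\rho<1$ and $L>0$. There is $r_*>0$ such that $H(r/\rho)\le H(r)-L$ for all $r\le r_*$. Moreover, $D_q(R+L)\sim D_q(R)$ as $R\to\infty$, for every $0<q\le\infty$.
\end{lemma}
\begin{proof}
Let $Y$ be coupled with $X$. Enlarge the probability space so that $X=\rho X'+U$, where $X'$ and $U/\sqrt p$ are independent with law $\gamma$, and $(X',U)$ is conditionally independent of $Y$ given $X$. Put $Y'=(Y-U)/\rho$. Then $X'-Y'=(X-Y)/\rho$, and
\[
I(X;Y)=I(X',U;Y)=I(U;Y)+I(X';Y,U)\ge I(U;Y)+I(X';Y').
\]
Each of the infinitely many independent Gaussian coordinates contributes $\log(1/\rho)$ to $I(U;X)$, so $I(U;X)=\infty$. By lower semicontinuity, $I(U;Y)\ge L$ as soon as $Y$ is close enough to $X$ in probability. This proves the first assertion. It also gives $D_q(R)\le D_q(R+L)/\rho$ for large $R$. Since $D_q$ is nonincreasing and $\rho$ is arbitrary, the second assertion follows.
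\end{proof}

\subsection{Proofs of Theorem \ref{thmB} and Corollary \ref{cor:greedy}}

\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $0<\rho<1$ and $A\ge2$.

\textbf{Step 1: Lower bound.} For $r=\rho D_\infty(\log n+A)$ we have $H(r)\ge\log n+A$. By Theorem \ref{thmA}, $\P(d(X,\Gamma)\le\rho r)\le e^{-pA}$ whenever $\#\Gamma\le n$. By Lemma \ref{lem:rapid}, and since $\rho$ and $A$ are arbitrary, for every $\eta>0$
\begin{equation}\label{converse}
\sup_{\#\Gamma\le n}\P\big(d(X,\Gamma)\le(1-\eta)D_\infty(\log n)\big)\longrightarrow0 .
\end{equation}
Thus $\liminf e_s(n)/D_\infty(\log n)\ge1$.

\textbf{Step 2: Upper bound.} Choose $L\ge1$ with $(2e^{-L})^p\le\rho^{2s+2}$, and take $r_*$ from Lemma \ref{lem:rapid}. For large $n$ put
\[
R=\log n-A,\qquad r=D_\infty(R)/\rho,\qquad r_j=r\rho^{-j},
\]
and let $J$ be the first index with $r_J>r_*$. Then $0\le H(r_j)\le R-Lj$ for $0\le j\le J$. In particular $n\ge e^{A+LJ}$, so that $n_j:=\lfloor2^{-j-2}n\rfloor\ge2^{-j-3}n$ for these $j$. Theorem \ref{thmA} provides sets $\Gamma_j$ with at most $n_j$ points such that
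\[
\P\big(d(X,\Gamma_j)>r_{j+1}\big)\le2\big(e^{R-Lj}/n_j\big)^p\le\delta\rho^{(2s+2)j},\qquad\delta:=2(8e^{-A})^p .
\]
The set $\Gamma=\{0\}\cup\Gamma_0\cup\dots\cup\Gamma_J$ has at most $n$ points. On the event $d(X,\Gamma)>r_{J+1}$ we use $d(X,\Gamma)\le\|X\|$ and the Cauchy--Schwarz inequality. This gives
\[
\E\, d(X,\Gamma)^s\le r_1^s+\delta\sum_{j<J}r_{j+2}^s\,\rho^{(2s+2)j}+\big(\delta\,\E\|X\|^{2s}\big)^{1/2}\rho^{(s+1)J}.
\]
Since $\rho^J\le r/r_*$, the last term is $o(r^s)$. The sum is at most $C(\rho,s)\,r^s$. By Lemma \ref{lem:rapid}, $r\sim D_\infty(\log n)/\rho$. We conclude by letting $n\to\infty$, then $A\to\infty$, then $\rho\to1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:greedy}]
(1) The lower bound follows from \eqref{converse} by absolute continuity. Let $t'$ be the exponent conjugate to $t$, and let $\Gamma_n$ be asymptotically optimal for the moment $st'$. By Theorem \ref{thmB} and \eqref{converse}, the variables $(d(X,\Gamma_n)/D_\infty(\log n))^s$ tend to $1$ in $L^{t'}$. Integrating them against the density gives the upper bound.

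(2) Put $o_m=e_s(m)^s$. Adding a set of $m$ points to a codebook decreases the error by at most the sum of the $m$ individual decreases. Hence $(g_{n+1}-o_m)_+\le(1-\frac1{2m})(g_n-o_m)_+$. For fixed $M\ge1$ and $m=\lfloor n/4M\rfloor$ we get $g_n\le o_m+e^{-M}g_{\lfloor n/2\rfloor}$. By Theorem \ref{thmB} and Lemma \ref{lem:rapid}, $o_m\sim o_{\lfloor n/2\rfloor}\sim o_n$. So $x_n=g_n/o_n\ge1$ satisfies $x_n\le(1+o(1))(1+e^{-M}x_{\lfloor n/2\rfloor})$. Therefore $(x_n)$ is bounded and $\limsup x_n\le(1-e^{-M})^{-1}$. Let $M\to\infty$.
\end{proof}

\section{Comparison with small balls}\label{sec:small}

The upper bound of Theorem \ref{thmC} comes from using $\gamma$ itself as a weighted cover. The lower bound comes from the B-theorem.

\subsection{Balls with a random center}

The following inequality should be compared with the asymptotic bound $2\varphi(r/2)$ for $-\log\gamma(B(X,r))$ in \cite[Theorem 2.1]{DL05}.

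\begin{proposition}\label{prop:sqrte}
For every $r>0$ we have $-\E\log\gamma(B(X,\sqrt e\,r))\le\varphi(r)$.
\end{proposition}
\begin{proof}
Let $C\subset\R^k$ be closed, convex and symmetric, with nonempty interior, and let $\xi$ be a standard Gaussian vector in $\R^k$. For $v>0$ put $F(v,x)=\log\P(x+\sqrt v\,\xi\in C)$. This function is smooth, even in $x$, and satisfies $\partial_vF=\frac12(\Delta F+|\nabla F|^2)$. It is concave in $x$ by Pr\'ekopa's theorem, and $v^2\nabla^2F+vI_k$ is a covariance matrix. Hence
\begin{equation}\label{hess}
0\le-\nabla^2F\le I_k/v ,
\end{equation}
which also justifies the differentiation below.

For $0\le u\le1$ let $v=e^{-u}$, $w=ue^{-u}$ and $G(u)=\E F(v,\sqrt w\,\xi)$. We have $v'=-v$ and $v'+w'=-w$. So for $u>0$, with derivatives evaluated at $(v,\sqrt w\,\xi)$,
\[
2G'(u)=v'\,\E(\Delta F+|\nabla F|^2)+w'\,\E\Delta F=-w\,\E\Delta F-v\,\E|\nabla F|^2 .
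\]
The gradient is odd, so it has mean zero. The Gaussian Poincar\'e inequality and \eqref{hess} give
\[
\E|\nabla F|^2\le w\,\E\|\nabla^2F\|_{\rm HS}^2\le-\frac wv\,\E\Delta F .
\]
Thus $G'\ge0$. Writing $\gamma_k$ for the law of $\xi$, the inequality $G(1)\ge G(0)$ reads
\[
\E\log\gamma_k(\xi+\sqrt e\,C)\ge\log\gamma_k(C).
\]
Now let $(\ell_i)$ be a norming sequence in the unit ball of $E^*$, and let $C_k=\{x:|\ell_i(x)|\le r,\ i\le k\}$. The inequality just proved gives $\E\log\gamma(X+\sqrt e\,C_k)\ge\log\gamma(C_k)$. The sets $C_k$ decrease to $B(0,r)$, and monotone convergence finishes the proof.
\end{proof}

\subsection{A way of stacking examples}\label{ssec:stack}

We shall use the following construction twice. Let $(V_m)$ be nondegenerate centered Gaussian vectors in finite dimensional normed spaces, with $\sup_m\E\|V_m\|<\infty$. Put $\sigma_l=1/l!$, and let $X=(\sigma_lV_{m_l})_{l\ge1}$ have independent blocks in the $c_0$-sum of the corresponding spaces. Write $X=(X_{<l},\sigma_lV_{m_l},X_{>l})$. Choose $m_l$ inductively, increasing so fast that
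\begin{itemize}
\item[(a)] $X_{<l}$ has a codebook with at most $e^{m_l/l}$ points and $L^l$-error at most $\sigma_l/l$;
\item[(b)] $\P(\|X_{<l}\|\le\sigma_l/l)\ge e^{-m_l/l}$.
\end{itemize}
Since Gaussian moments are equivalent, we also have
\begin{itemize}
\item[(c)] $(\E\|X_{>l}\|^q)^{1/q}=o(\sigma_l)$ for every finite $q$.
\end{itemize}
Indicate the source by a superscript. Projecting onto the $l$-th block in one direction, and using (a) and (c) in the other, we get
\begin{equation}\label{stack}
D_\infty^X(R)\ge\sigma_lD_\infty^{V_{m_l}}(R),\qquad
D_q^X(R+m_l/l)\le\sigma_l\big(D_q^{V_{m_l}}(R)+o(1)\big)
\end{equation}
for $1\le q<\infty$, uniformly in $R$ as $l\to\infty$.

\subsection{Proofs of Theorem \ref{thmC} and Corollary \ref{cor:wiener}}

\begin{proof}[Proof of Theorem \ref{thmC}]
\textbf{Step 1: Upper bound.} By Lemma \ref{lem:dual}(1) and Proposition \ref{prop:sqrte}, $H(\sqrt e\,r)\le\varphi(r)$. As $\varphi^{-1}$ is continuous, $D_q\le D_\infty\le\sqrt e\,\varphi^{-1}$.

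\textbf{Step 2: Lower bound.} It suffices to treat $q<\infty$. Let $r<1$. By the B-theorem there is $d=d(r)>0$ with $\varphi(t)\ge\varphi(r)-d\log(t/r)$ for all $t>0$. In infinite dimension, $\gamma(B(0,r))=O(r^k)$ for every $k$. Taking $t=1$ then shows that $d\to\infty$ as $r\to0$. Put $a=d/q$. By Anderson's inequality, for every $y$,
\[
\E\, e^{-a\|X-y\|^q/r^q}\le\int_0^\infty e^{-u-\varphi(r(u/a)^{1/q})}\,du\le e^{-\varphi(r)}\int_0^\infty e^{-u}(u/a)^a\,du .
\]
By Stirling's formula the last integral is $e^{-a+o(a)}$. Now \eqref{DV} gives
\[
I(X;Y)\ge\varphi(r)+a\big(1-o(1)-\E\|X-Y\|^q/r^q\big).
\]
Hence $D_q(\varphi(r))\ge(1-o(1))r$. The bounds for $e_s$ follow from Theorem \ref{thmB}.

\textbf{Step 3: Optimality.} Stack the vectors $V_m\sim N(0,I_m/m)$ in Euclidean $\R^m$. Fix $0<a<1$. By (b), (c) and Cram\'er's theorem for the chi-square law,
\[
R_l:=\varphi(\sigma_la)=m_l\Big(\log\frac1a-\frac{1-a^2}2+o(1)\Big),
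\]
and the limit of the bracket is positive. By \eqref{stack} and \eqref{shannon},
\[
D_\infty(R_l)\ge\sigma_le^{-R_l/m_l}=\big(e^{(1-a^2)/2}+o(1)\big)\varphi^{-1}(R_l).
\]
Take $n=\lceil e^{R_l}\rceil$, use Theorem \ref{thmB} and Lemma \ref{lem:rapid}, and let $a\to0$. This shows that the upper limit is $\sqrt e$. Next take $n=\lfloor e^{R_l}\rfloor$ and code only $X_{<l}$. By (a) and (c),
\[
e_s(n)\le(1+o(1))\sigma_l\le(a^{-1}+o(1))\varphi^{-1}(\log n).
\]
Letting $a\to1$ shows that the lower limit is $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wiener}]
The bound on $\kappa$ follows from Theorem \ref{thmC}, since $\varphi^{-1}(R)\sim\pi/\sqrt{8R}$. The bound on $K$ follows from Proposition \ref{prop:sqrte} and Fatou's lemma.
\end{proof}

\section{The distortion-rate function}\label{sec:shannon}

Time-sharing is available for $D_q$ when $q$ is finite, whereas by \eqref{converse} it is useless for a codebook of fixed size. We first show that this is the only difference between the two problems, and then that it can matter.

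\subsection{Proof of Theorem \ref{thmD}}

Let $\Psi$ be the greatest convex minorant of $D_\infty^q$ on $(0,\infty)$. Since $D_q^q$ is convex, $D_q^q\le\Psi$.

For the converse, fix $0<\rho<1$. Let $I(X;Y)\le R$, let $\nu$ be the law of $Y$, and let $\lambda>0$. Put $G(x)=\int e^{-\lambda\|x-y\|^q}d\nu(y)$. By \eqref{DV} with the variables exchanged, and by Jensen's inequality,
\[
R+\lambda\E\|X-Y\|^q\ge-\E\log G(X)\ge-\frac1p\log\E\, G(X)^p .
\]
With $r_k=(k/\lambda)^{1/q}$ we have $G(x)\le\sum_{k\ge1}e^{1-k}\nu(B(x,r_k))$. The function $t\mapsto t^p$ is subadditive, so Lemma \ref{lem:smooth} gives
\[
\E\, G(X)^p\le\sum_{k\ge1}e^{p(1-k-H(r_k/\rho))}.
\]
Put $\lambda'=\rho^{q+1}\lambda$, so that $k=(1-\rho)k+\lambda'(r_k/\rho)^q$. Summing the geometric series, we find $C=C(\rho)>0$ such that
\[
R+C+\lambda\E\|X-Y\|^q\ge\inf_{r>0}\big(H(r)+\lambda'r^q\big)\ge\inf_{R'>0}\big(R'+\lambda'D_\infty(R')^q\big).
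\]
Equivalently,
\[
\rho^{-q-1}\E\|X-Y\|^q\ge\inf_{R'>0}\big(D_\infty(R')^q+(R'-R-C)/\lambda'\big).
\]
The supremum of the right side over $\lambda'>0$ is $\Psi(R+C)$. Thus $D_q(R-C)^q\ge\rho^{q+1}\Psi(R)$ for $R>C$. By Lemma \ref{lem:rapid}, and since $\rho$ is arbitrary, $D_q^q\sim\Psi$.

By Theorem \ref{thmB} and Lemma \ref{lem:rapid}, $e_s(n)\sim D_q(\log n)$ holds if and only if $D_\infty^q\sim\Psi$. It remains to check that $D_\infty^q\sim c$, with $c$ convex, forces $D_\infty^q\sim\Psi$. Given $\eta>0$, we have $(1-\eta)c\le D_\infty^q$ on some half-line $[R_1,\infty)$. A tangent to $(1-\eta)c$ at $R$ has a value at $0$ that tends to zero as $R\to\infty$. For large $R$ it therefore lies below $D_\infty^q$ on $(0,R_1]$ as well. Hence $\Psi(R)\ge(1-\eta)c(R)$ for large $R$. \qed

\subsection{Proof of Theorem \ref{thmE}}

We may assume $q\ge1$, since $D_q$ increases with $q$. The norm will use Gaussian coordinates that are too costly to encode, in order to select one of two blocks as the important one. The encoder can either name this block, or let the decoder output a decoy in the other block. Decoys save information but increase a second part of the norm, and this trade-off is strictly concave. That an encoder need not reveal which samples are important was observed, in another context, in \cite{MWZ08}.

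We shall use the following estimate. Let $V$ be a standard Gaussian vector in a Euclidean space, and let $u$ be a function of $Y$ with $|u|\le1$. By \eqref{DV} with $g=\langle V,u\rangle^2/4$,
\begin{equation}\label{proj}
\E\langle V,u\rangle^2\le4I(V;Y)+2 .
\end{equation}
We combine it with the elementary inequality
\begin{equation}\label{elem}
|v|^2-|v-y|^2\le\langle v,y/|y|\rangle^2,
\end{equation}
where $y/|y|$ is read as $0$ if $y=0$.

\medskip
\textbf{Step 1: One letter.} Let $b>0$ be a small absolute constant, to be fixed in Step 4, and put $a=b^3$. Let $k$ be large in terms of $b$, and $N$ large in terms of $b$, $k$ and $q$. We write $o_N(1)$ for quantities that tend to $0$ as $N\to\infty$ with $b$ and $k$ fixed. Put
\[
I_*=\frac k2\log\frac1a,\qquad\theta=N^{-1/4},\qquad\varepsilon=1/N .
\]
A \emph{letter} is $S=(\xi_1,\xi_2,\zeta_1,\zeta_2)$, with independent $\xi_i\sim N(0,I_k/k)$ and $\zeta_i\sim N(0,I_N)$. For $\omega=(x_1,x_2,z_1,z_2)$ define
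\[
A(\omega)=\max_{i=1,2}\big(\theta|z_i|^2+|x_i|^2\big),\qquad Q(\omega)=|x_1|^2+|x_2|^2 .
\]
Then $\sqrt A$ is a norm and $\sqrt Q$ is a seminorm. Let $\iota$ be the index of the larger $|\zeta_i|$, and let $\jmath$ be the other index. The variables $\iota,\xi_\iota,\xi_\jmath$ are independent, and $\iota$ is uniform. Put $\mu=\theta\,\E|\zeta_\iota|^2=O(N^{3/4})$. For a reproduction $Y=(Y_1,Y_2,Y_1',Y_2')$ of $S$ write $W_i=\xi_i-Y_i$.

We consider two reproductions. In both, $Y_1'=Y_2'=0$, and $Y_\iota$ is drawn from $\xi_\iota$ through the Gaussian coupling that attains \eqref{shannon} with error $a$.
\begin{itemize}
\item In the first, $Y_\jmath=0$. Then $I(S;Y)\le I_*+\log2$ and $\E Q(S-Y)=1+a$.
\item In the second, $Y_\jmath\sim N(0,(1-a)I_k/k)$ is independent of everything else. Then $Y$ is independent of $\iota$, so $I(S;Y)=I_*$. Here $\E Q(S-Y)=2$.
\end{itemize}
The gap $\theta(|\zeta_\iota|^2-|\zeta_\jmath|^2)$ tends to infinity in probability as $N\to\infty$. By dominated convergence, $\E A(S-Y)=\mu+a+o_N(1)$ in both cases. Let $r_0^2$ be the larger of these two expectations. Then $r_0\to\infty$ and $\varepsilon r_0\to0$, so
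\begin{equation}\label{radius}
r:=r_0+1.22\,\varepsilon\quad\text{satisfies}\quad r^2=\mu+a+o_N(1).
\end{equation}

\textbf{Step 2: Many letters.} Let $V_m=(S_1,\dots,S_m,G)$ consist of $m$ independent letters and an independent vector $G\sim N(0,I_{m^2}/m^2)$. Use the norm
\[
\|(\omega_1,\dots,\omega_m,g)\|=\max\Big\{\Big(\frac1m\sum_jA(\omega_j)\Big)^{1/2},\ r_0|g|+\varepsilon\Big(\frac1m\sum_jQ(\omega_j)\Big)^{1/2}\Big\}.
\]
Clearly $\sup_m\E\|V_m\|<\infty$. Apply one of the two reproductions independently to all letters, and reproduce $G$ by $0$. By the law of large numbers, as $m\to\infty$ the error tends in $L^q$ to $r_0+\varepsilon\sqrt{1+a}$ in the first case, and to $r_0+\varepsilon\sqrt2$ in the second. The power mean of order $q$ of these two numbers is
\[
r_0+\varepsilon\,\frac{\sqrt{1+a}+\sqrt2}2+O_q(\varepsilon^2/r_0).
\]
Now $(1+\sqrt2)/2<1.208$. So for small $b$ and large $N$, time-sharing with a fair coin gives
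\begin{equation}\label{upperE}
D_q^{V_m}\big(m(I_*+0.5\log2)\big)\le r_0+1.21\,\varepsilon\qquad\text{for large }m.
\end{equation}
We claim that, on the other hand,
\begin{equation}\label{lowerE}
D_\infty^{V_m}\big(m(I_*+0.505\log2)\big)\ge r_0+1.22\,\varepsilon\qquad\text{for large }m.
\end{equation}

\textbf{Step 3: Reduction of the claim to one letter.} Suppose that, for arbitrarily large $m$, some reproduction of $V_m$ has information at most $m(I_*+0.505\log2)$ and error at most $r$ almost surely. Let $Y^G$ be its last component. By \eqref{proj} and \eqref{elem},
\[
\E\big(|G|^2-|G-Y^G|^2\big)_+=O(1/m).
\]
So $|G-Y^G|\ge1-o(1)$ with probability tending to $1$ as $m\to\infty$. By the second term of the norm, the average of $Q$ over the $m$ errors is then at most $1.22^2+o(1)$, and $1.22^2<1.49$.

Let $(S,Y)$ be one of the $m$ letters, chosen uniformly at random, together with its reproduction. The letters are independent, so their informations add up to at most the total information. For large $m$ we obtain
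\begin{equation}\label{single}
I(S;Y)\le I_*+0.505\log2,\qquad\E A(S-Y)\le r^2,\qquad\E\min(|W_\jmath|^2,2)\le1.49 .
\end{equation}

\textbf{Step 4: The reproduction reveals the important block.} We show that \eqref{single} is impossible. By \eqref{proj} and \eqref{elem} applied to $\zeta_1$ and $\zeta_2$,
\[
\E A(S-Y)\ge\E\big(\theta|\zeta_\iota-Y'_\iota|^2+|W_\iota|^2\big)\ge\mu+\E|W_\iota|^2-2\theta\big(4I(S;Y)+2\big).
\]
With \eqref{radius} this gives $\E|W_\iota|^2\le a+o_N(1)$. Hence $I(\xi_\iota;Y\mid\iota)\ge I_*-o_N(1)$ by \eqref{shannon}. By independence,
\[
I(S;Y)\ge I(\iota;Y)+I(\xi_\iota;Y\mid\iota)+I(\xi_\jmath;Y\mid\iota).
\]
For large $N$ we deduce
\begin{equation}\label{budget}
I(\iota;Y)+I(\xi_\jmath;Y\mid\iota)\le0.506\log2 .
\end{equation}

Put $v=\langle\xi_\jmath,Y_\jmath/|Y_\jmath|\rangle$. By \eqref{proj} and \eqref{budget}, $\E v^2\le6/k$. For large $k$, with probability at least $1-b$ we therefore have $|v|\le b$ and $|\xi_\jmath|^2-v^2\ge1-b$. Since $|W_\jmath|^2=|\xi_\jmath|^2-v^2+(|Y_\jmath|-v)^2$, on this event
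\[
\min(|W_\jmath|^2,2)\ge1-b+(1-3b)^2\,1_{\{|Y_\jmath|\ge1-2b\}} .
\]
By \eqref{single} it follows that
\[
\P(|Y_\jmath|\ge1-2b)\le0.49+O(b),
\]
with an absolute implied constant. Also, for large $k$ and $N$,
\[
\P(|Y_\iota|<1-2b)\le\P(|\xi_\iota|<1-b)+\E|W_\iota|^2/b^2\le3b .
\]

The set $\Sigma=\{i:|Y_i|\ge1-2b\}$ is a function of $Y$. It contains $\iota$ with probability at least $1-3b$, and it has two elements with probability at most $0.49+O(b)$. The indicator of $\{\iota\in\Sigma\}$ has entropy $O(b\log\frac1b)$, and $\iota$ is determined by $\Sigma$ when $\iota\in\Sigma$ and $\#\Sigma=1$. So the conditional entropy of $\iota$ given $Y$ is at most $0.49\log2+O(b\log\frac1b)$. That is,
\[
I(\iota;Y)\ge0.51\log2-O(b\log\tfrac1b).
\]
For small $b$ this contradicts \eqref{budget}. The claim \eqref{lowerE} is proved.

\medskip
\textbf{Step 5: Conclusion.} Fix $b$, $k$ and $N$ as above, and stack the vectors $V_m$ as in Section \ref{ssec:stack}. Let $n_l=\lfloor\exp(m_l(I_*+0.505\log2))\rfloor$. For large $l$ we have $\log n_l\ge m_l(I_*+0.5\log2)+m_l/l$. By \eqref{stack}, \eqref{upperE}, \eqref{lowerE} and Theorem \ref{thmB},
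\[
\liminf_{l\to\infty}\frac{e_s(n_l)}{D_q(\log n_l)}\ge\frac{r_0+1.22\,\varepsilon}{r_0+1.21\,\varepsilon}>1 .
\]
This proves Theorem \ref{thmE}. \qed

\section{Questions and open problems}\label{sec:quest}

\subsection{The size of the gap}

By Theorem \ref{thmC}, the ratio in Theorem \ref{thmE} has upper limit at most $\sqrt e$. In our example the proved gap is very small.

\begin{question}
What is the supremum of $\limsup_n e_2(n)/D_2(\log n)$ over all infinite dimensional Gaussian measures? For which norms is it always $1$?
\end{question}

\subsection{The Wiener measure}

Corollary \ref{cor:wiener} narrows the ranges of two constants but does not identify them.

\begin{question}
What are the values of $\kappa$ and $K$ for the uniform norm?
\end{question}

\subsection{Beyond Gaussian measures}

Lemmas \ref{lem:dual} and \ref{lem:frost} hold for any probability measure. The smoothing step is specifically Gaussian.

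\begin{question}
Does Theorem \ref{thmB} hold for every infinite dimensional symmetric log-concave measure?
\end{question}

\end{document}
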